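\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ithm}{Theorem}
\newtheorem{icor}[ithm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\PSL}{\mathbf{PSL}}
\newcommand{\se}{\subseteq}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\Prob}{Prob}

\title[A short proof of the amenability gaps]{A short proof of the amenability gaps\\ between piecewise-projective groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

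\begin{document}

\begin{abstract}
Monod used arithmetic lattices to show that the piecewise-projective groups of the line over distinct rings of $S$-integers are separated by ``amenability gaps''. We deduce his theorem from two inequalities between lengths of intervals. The same inequalities apply to general rings, where they replace the Carri\`ere--Ghys theorem.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Our aim in this note is to give a short proof of the main result of Monod's article \cite{Mon25}, which tells piecewise-projective groups apart by their fixed points in convex compact spaces.

For a unital ring $A<\RR$, let $H(A)$ be the group of homeomorphisms of the line that are piecewise in $\SL_2(A)$, with finitely many intervals as pieces. For a set $S$ of primes, put $\Gamma_S=H(\ZZ[1/S])$. A subgroup $L<G$ is \textbf{co-amenable} in $G$ if $G$ has a fixed point in every convex compact $G$-space in which $L$ has one \cite{Eym72}.

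\begin{ithm}[Monod]\label{thm:gaps}
Let $S,S'$ be sets of primes such that $S'\not\se S$.

Then there is an explicit convex compact $H(\QQ)$-space in which $\Gamma_S$ has a fixed point and $\Gamma_{S'}$ has none. In particular, $\Gamma_S$ is not co-amenable in $\Gamma_{S'}$ when $S\subsetneqq S'$.
\end{ithm}

Of two distinct sets, one fails to be contained in the other. This statement therefore comprises Theorems~1 and~2 of \cite{Mon25}.

The original proof takes a prime $p\in S'\smallsetminus S$ and works in the space of measurable maps $\PP^1_\RR\to\Prob(\PP^1_{\QQ_p})$. A cut-and-paste construction shows that a point fixed by $\Gamma_{S'}$ is fixed by $\SL_2(\ZZ[1/p])$. By reduction theory, this group has finite covolume in $\SL_2(\RR)\times\SL_2(\QQ_p)$. Integration over the quotient then leads to an $\SL_2(\QQ_p)$-invariant probability measure on $\PP^1_{\QQ_p}$, and there is no such measure.

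We shall need none of these steps. Given $g\in H(\QQ)$, we ask at each point of $[-2,1]$ whether the first column of the local matrix of $g$ is $p$-adically at least as large as the second. Let $\varphi(g)$ be the length of the set of points where it is; this only depends on the coset $\Gamma_S g$. Since $x\mapsto -1/x$ exchanges the columns, an invariant mean must give $\varphi$ a value at least $1/4$. Since the translations by $p^{-n}$ produce disjoint subsets of a bounded interval, it must give $\varphi$ the value zero. The proof, in Section~\ref{sec:proof}, consists in checking these assertions.

\medskip

Measuring the columns differently, we obtain gaps between subfields as well. We have not found the following statement in the literature.

\begin{ithm}\label{thm:fields}
Let $k<\RR$ be a field and let $A<\RR$ be a ring not contained in $k$.

Then there is a convex compact $H(\RR)$-space in which $H(k)$ has a fixed point and $H(A)$ has none.
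\end{ithm}

The two theorems together imply Theorem~4 of \cite{Mon25}, which was proved there by means of amenable equivalence relations and the Carri\`ere--Ghys theorem \cite{CG85}:

\begin{icor}[Monod]\label{cor:rings}
Let $A<\RR$ be a ring with $A\neq\ZZ$.

Then no subgroup of $\Gamma_\varnothing$ is co-amenable in $H(A)$. This applies in particular to Thompson's group $F<\Gamma_\varnothing$.
\end{icor}

Several ingredients of the argument come from earlier work. The idea of viewing the local matrices at a second place, $p$-adic or Archimedean, is Monod's; see \cite{Mon25} and Remark~11 in \cite{Mon13}. Playing disjoint sets against transformations close to the identity is the mechanism of Carri\`ere--Ghys, of which Moore gives an account in \cite{Moo18}. Closest to our proof is Lodha's bound on Tarski numbers \cite{Lod16}, which turns that mechanism into a count of lengths in an interval. Those arguments require a non-discrete free subgroup of $\PSL_2(\RR)$. Here its role is taken by translations and one inversion, and the resulting count is invariant under $\Gamma_S$. Finally, comparing two coordinates and moving the resulting regions by elementary matrices is a classical device, familiar from proofs of relative property~(T) such as \cite{Sha99}.

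The non-amenability of $F$ has recently been established in the preprint \cite{OAI26}; see also \cite{KL26}. It implies that every $\Gamma_S$ is non-amenable, but it plays no part in the gaps: $F$ has a fixed point in all the spaces used below.

\section{Notation and preliminaries}
\label{sec:not}
For $g\in H(A)$ and $x\in\RR$, let $g|_x\in\PSL_2(A)$ be the projective transformation that agrees with $g$ immediately to the right of $x$. It is a piecewise constant function of $x$. All our homeomorphisms are increasing, and so
\begin{equation}\label{eq:chain}
(gg')|_x=(g|_{g'x})\,(g'|_x)\qquad\text{for all $x\in\RR$.}
\end{equation}
We write a matrix as the pair $(u,v)$ of its columns. For $g|_x$ they are defined up to a common sign, which will never matter.

Two kinds of elements will be used: the translations $\tau_t(x)=x+t$ and the single map
\[
h(x)=\begin{cases}-1/x&\text{if } x^2-3x+1\leq 0,\\ x-3&\text{otherwise.}\end{cases}
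\]
The two formulas agree at the breakpoints $(3\pm\sqrt5)/2$, so that $h\in\Gamma_\varnothing$. (This is an instance of the cut-and-paste of \cite{Mon13}, in the form given in \cite{Moo18}.) We fix the intervals
\[
I=[-2,1]\qquad\text{and}\qquad J=[1/2,1).
\]
On $J$ we have $h(x)=-1/x$ and $h'(x)\geq1$. Both $J$ and $hJ=[-2,-1)$ lie in $I$.

By \eqref{eq:chain}, composing with these elements amounts to column operations. Namely, if $g|_y=(u,v)$, then
\begin{align}
(gh)|_x&=(v,-u)&&\text{when $hx=y$ and $x\in J$,}\label{eq:swap}\\
(g\tau_t)|_x&=(u,v+tu)&&\text{when $x+t=y$.}\label{eq:shear}
\end{align}

A \textbf{mean} on a set is a positive linear form $m$ on its bounded real functions with $m(1)=1$. For a subgroup $L<G$, we denote by $M(L\backslash G)$ the set of means on the coset space $L\backslash G$. It is convex and weak-* compact, and $G$ acts on it by affine homeomorphisms through right multiplication. The Dirac mass at the trivial coset is fixed by $L$.

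\section{Lengths and fixed points}
\label{sec:proof}

\subsection{The two inequalities}
Fix a prime $p$. We put $t_n=p^{-n}$ for $n\geq1$ and endow $\QQ^2$ with the norm $\|(a,c)\|=\max(|a|_p,|c|_p)$, where $|\cdot|_p$ is the $p$-adic absolute value. For $g\in H(\QQ)$, the set
\[
E(g)=\big\{x\in I: \|v\|\leq\|u\|,\ \text{where } (u,v)=g|_x\big\}
\]
is a finite union of intervals. Let $\varphi(g)\in[0,3]$ be its length.

\begin{lem}\label{lem:two}
For all $g\in H(\QQ)$ and all $N\geq1$,
\[
\varphi(g)+\varphi(gh)\geq\frac12\qquad\text{and}\qquad\sum_{n=1}^N\varphi(g\tau_{t_n})\leq4.
\]
\end{lem}

\begin{proof}
By \eqref{eq:swap}, every $x\in J$ satisfies $hx\in E(g)$ or $x\in E(gh)$. The points of the first kind have total length at most $\varphi(g)$, because $h'\geq1$ on $J$. Those of the second kind have total length at most $\varphi(gh)$. As $J$ has length $1/2$, the first inequality follows.

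For the second, it is enough to show that the subsets $E(g\tau_{t_n})+t_n$ of $[-2,2]$ are disjoint. Suppose that $y$ lies in those of indices $i<j$, and let $(u,v)=g|_y$. By \eqref{eq:shear}, both $v+t_iu$ and $v+t_ju$ have norm at most $\|u\|$. Subtracting, we get
\[
|t_i-t_j|_p\,\|u\|\leq2\|u\|.
\]
This is impossible since $u\neq0$ and $|t_i-t_j|_p=p^j\geq4$.
\end{proof}

\subsection{The gap}
It remains to apply a mean to these inequalities.

\begin{proof}[Proof of Theorem~\ref{thm:gaps}]
The space is $M(\Gamma_S\backslash H(\QQ))$, in which $\Gamma_S$ has a fixed point.

Choose $p\in S'\smallsetminus S$. The entries of a matrix in $\SL_2(\ZZ[1/S])$ and of its inverse have $p$-adic absolute value at most one, so that this matrix preserves $\|\cdot\|$. By \eqref{eq:chain}, we thus have $E(\gamma g)=E(g)$ for all $\gamma\in\Gamma_S$. Hence $\varphi$ is a bounded function on $\Gamma_S\backslash H(\QQ)$.

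The group $\Gamma_{S'}$ contains $h$ and all $\tau_{t_n}$. If it fixed a mean $m$, Lemma~\ref{lem:two} would give
\[
2\,m(\varphi)\geq\frac12\qquad\text{and}\qquad N\,m(\varphi)\leq4,
\]
which is absurd for $N=17$.
\end{proof}

\section{Varying the space and the ring}

\subsection{Spaces of maps}
Theorem~4.5 of \cite{Mon25} locates the gap in a specific space, and the same count applies to it. That space, say $K_p$, consists of the measurable maps $f\colon\RR\to\Prob(\PP^1_{\QQ_p})$ modulo null-sets. The group $H(\QQ)$ acts by $(g.f)(gx)=(g|_x)_*f(x)$.

\begin{prop}[Monod]\label{prop:maps}
Let $S,S'$ be sets of primes and let $p\in S'\smallsetminus S$.

Then $\Gamma_S$ has a fixed point in $K_p$ and $\Gamma_{S'}$ has none.
\end{prop}

\begin{proof}
As in \cite{Mon25}, the compact group $\SL_2(\ZZ_p)$ preserves a probability measure on $\PP^1_{\QQ_p}$, and the constant map with this value is fixed by $\Gamma_S$.

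Suppose that $f$ is fixed by $\Gamma_{S'}$. Put $\psi(x)=f(x)(\ZZ_p)$ and $c=\int_I\psi$. The set $\ZZ_p$ and its image under $z\mapsto-1/z$ cover $\PP^1_{\QQ_p}$. Hence $\psi(x)+\psi(hx)\geq1$ for a.e.\ $x\in J$, and integrating over $J$ gives $2c\geq1/2$. The sets $\ZZ_p+t_n$ are disjoint, and so
\[
\sum_{n=1}^N\psi(y-t_n)=\sum_{n=1}^Nf(y)(\ZZ_p+t_n)\leq1\qquad\text{for a.e.\ $y\in\RR$.}
\]
Integrating over $[-2,2]$ gives $Nc\leq4$, a contradiction for $N=17$.
\end{proof}

\subsection{General rings}
For irrational coefficients, a field automorphism of $\CC$ takes the place of the prime $p$.

\begin{proof}[Proof of Theorem~\ref{thm:fields}]
We show that $H(A)$ has no fixed point in $M(H(k)\backslash H(\RR))$.

Choose $\theta\in A\smallsetminus k$. There is an automorphism $\sigma$ of $\CC$ which is trivial on $k$ and moves $\theta$. Indeed, send $\theta$ to another root of its minimal polynomial if it is algebraic over $k$, and to $\theta+1$ otherwise; then extend to $\CC$ using a transcendence basis. Replacing $\theta$ by an integer multiple, we can assume $|\sigma(\theta)-\theta|>3$. Let now $t_n\in A\cap[0,1)$ be the fractional part of $n\theta$. Since $\sigma(t_n)=t_n+n(\sigma(\theta)-\theta)$, we have
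\begin{equation}\label{eq:far}
|\sigma(t_i-t_j)|>2\qquad\text{for } i\neq j.
\end{equation}

For $z\in\RR$ and a column $w=(a,c)\in\RR^2$, define
\[
\|w\|_z=|\sigma(a)-z\,\sigma(c)|.
\]
This is the modulus of the product of the row $(1,-z)$ with the column $\sigma(w)$. It is subadditive, it satisfies $\|tw\|_z=|\sigma(t)|\,\|w\|_z$, and it cannot vanish on both columns of an invertible matrix. For $g\in H(\RR)$, let $\varphi(g)$ be the length of
\[
E(g)=\big\{x\in I:\|v\|_{gx}\leq\|u\|_{gx},\ \text{where }(u,v)=g|_x\big\}.
\]
This set is again a finite union of intervals: on each piece of $g$, squaring the condition gives a polynomial inequality in $gx$.

If $B\in\SL_2(k)$ has bottom row $(r,s)$ and $Bz\neq\infty$, then
\[
(1,-Bz)\,B=\frac{(1,-z)}{rz+s}\qquad\text{and hence}\qquad\|Bw\|_{Bz}=\frac{\|w\|_z}{|rz+s|},
\]
because $\sigma(B)=B$. Given $\gamma\in H(k)$, apply this to $z=gx$ and $B=\gamma|_z$. Both columns are rescaled by the same factor, so that $E(\gamma g)=E(g)$. Thus $\varphi$ is a bounded function on $H(k)\backslash H(\RR)$.

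Next we check the two inequalities of Lemma~\ref{lem:two}. For $x\in J$, the conditions $hx\in E(g)$ and $x\in E(gh)$ both refer to $\|\cdot\|_{ghx}$. By \eqref{eq:swap} one of them holds, and the first inequality follows as before.

For the second, suppose that $y$ lies in $E(g\tau_{t_n})+t_n$ for two distinct indices $n=i,j$, and let $(u,v)=g|_y$. By \eqref{eq:shear}, we have $\|v+t_nu\|_{gy}\leq\|u\|_{gy}$ for both indices. Here $\|u\|_{gy}\neq0$, since otherwise $\|v\|_{gy}$ would vanish too. Subtraction therefore gives $|\sigma(t_i-t_j)|\leq2$, contrary to \eqref{eq:far}. These subsets of $[-2,2]$ are thus disjoint, as required.

Since $H(A)$ contains $h$ and all $\tau_{t_n}$, a mean fixed by $H(A)$ would satisfy $1/4\leq m(\varphi)\leq4/17$, which is impossible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rings}]
We need a convex compact $H(A)$-space with a point fixed by $\Gamma_\varnothing$ and none fixed by $H(A)$. If $A\not\se\QQ$, it is provided by Theorem~\ref{thm:fields} with $k=\QQ$. Otherwise $A=\ZZ[1/S']$ for a non-empty set $S'$ of primes, and Theorem~\ref{thm:gaps} applies with $S=\varnothing$.
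\end{proof}

\section{Additional comments}

\subsection{Breakpoints and smoothness}
In \cite{Mon13,Mon25}, the notation $H(A)$ is reserved for the subgroup whose breakpoints are fixed points of hyperbolic elements of $\SL_2(A)$. Our proofs exclude fixed points for that subgroup too. Indeed, translations have no breakpoints, and those of $h$ are fixed by the hyperbolic map $x\mapsto3-1/x$.

Moreover, nothing about $h\in\Gamma_\varnothing$ was used except its restriction to $J$. We may therefore replace it by $x\mapsto b(x)-3$, where
\[
b(x)=\begin{cases}
x&\text{if } x\leq0,\\
x/(1-x)&\text{if } 0\leq x\leq1/2,\\
3-1/x&\text{if } 1/2\leq x\leq1,\\
x+1&\text{if } x\geq1.
\end{cases}
\]
The maps $\tau_1$ and $b$ are the standard generators of $F$ in Thurston's piecewise-projective model; see \cite{LM16}. It follows that $F$ is not co-amenable in any subgroup of $H(\QQ)$ containing $F$ and the translation by $p^{-17}$ for some prime $p$. This includes the group of all elements with rational breakpoints and its subgroup of $C^1$-diffeomorphisms. We thus recover Theorem~5.1 of \cite{Mon25} without a smoothing construction.

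Translations are essential to the method, however. It does not recover the auxiliary Theorem~4.6 of \cite{Mon25}, where the larger group is only assumed to have the same orbits as a countable dense subgroup of $\SL_2(\RR)$.

\subsection{Measuring the gap}
Lemma~\ref{lem:two} also gives an isoperimetric bound that depends neither on $S$ nor on $p\notin S$. Let $X\se\Gamma_S\backslash H(\QQ)$ be finite and non-empty. Suppose that $|Xg\smallsetminus X|\leq\epsilon|X|$ whenever $g$ is $h$ or one of the translations by $p^{-1},\ldots,p^{-32}$. Let $c$ be the average of $\varphi$ over $X$. Its average over each such $Xg$ is within $3\epsilon$ of $c$, and so
\[
2c+3\epsilon\geq\frac12\qquad\text{and}\qquad32\,(c-3\epsilon)\leq4.
\]
Eliminating $c$, we find $\epsilon\geq1/36$.

\end{document}
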